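\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{axgrp}[thm]{Axioms}
\newtheorem{rem}[thm]{Remark}

\newcommand\LAM{\mathbf{LAM}}
\newcommand\LFM{\mathbf{LFM}}
\newcommand\Cu{\mathsf{cup}}
\newcommand\Ca{\mathsf{cap}}
\newcommand\id{\mathrm{id}}
\newcommand\tp{^{\mathsf T}}
\newcommand\val{\operatorname{val}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\mm{\mathfrak m}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}

\begin{document}
\title[A diagrammatic calculus of anyonic modes]{A diagrammatic calculus of anyonic modes, and the role of one half in the fermionic ZW calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
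The fermionic ZW calculus of de Felice, Hadzihasanovic and Ng is complete for maps of definite parity between two-level modes, over any commutative ring containing $1/2$. We extend this theorem to anyonic modes with any number $d\geq 2$ of levels, settling the anyonic case of a problem that they left open. For each cyclic superselection rule, we give finitely many axiom schemes and prove them complete over every ring in which the calculus is defined. We then show that the direct analogue of the fermionic language, whose white vertices are all binary, has a complete axiomatisation if and only if $d\geq 3$ or $2$ is invertible. The exception goes beyond a failure of universality: over the integers, and whenever $2$ is not a multiple of $4$ in the ring, no set of sound equations with boundedly many inputs and outputs derives all the true equations between fermionic diagrams.
\end{abstract}

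\maketitle

\section*{Introduction}

The ZW calculus grew out of the work of Coecke and Kissinger on the GHZ and W states~\cite{CK10}, and Hadzihasanovic proved it complete for qubits over every commutative ring~\cite{Had15,Had17}. Its black vertices form a Hopf algebra, the fermionic line. De Felice, Hadzihasanovic and Ng~\cite{dFHN19} isolated the \emph{core} of the calculus, in which all white vertices are binary. Their main theorem is that this core, with finitely many axiom schemes, presents the category $\LFM$ of maps of definite parity between local fermionic modes. As they note, the proof works over any commutative ring containing $1/2$.

Their theorem thus has two restrictions: modes have two levels, and $2$ must be invertible. The fermionic line is the case $d=2$ of the \emph{anyonic line} $R[x]/(x^d)$, where exchanging two particles produces a $d$-th root of unity~\cite{Maj02}. Hadzihasanovic built a universal qudit language on it, using white vertices of all arities, and left open the completeness of that language and of its fragments~\cite[Section 5.3]{Had17}. For the anyonic version of the core, both universality and completeness are posed as open problems in the conclusions of~\cite{dFHN19}.

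Later work has taken two other routes. One replaces the anyonic line with different generators~\cite{Wan21}. This led to the complete ZXW calculus of Po\'or et al.~\cite{PWS23} and the complete and minimal calculus of de Visme and Vilmart~\cite{dVV24}, both of which describe all complex linear maps between qudits, with no superselection rule. The other keeps $d=2$ and axiomatises subcategories of $\LFM$: the even maps~\cite{Ng18}, the planar matchgates~\cite{CMPV23}, and further Gaussian fragments~\cite{PC26}.

In this paper, we remove the first restriction and determine when the second can be removed. In Section~\ref{model}, we define categories $\LAM_N$ of $d$-level anyonic modes, whose maps change the total charge by a definite amount modulo $N$. The category $\LFM$ is the case $d=N=2$. Section~\ref{components} describes the language and its core, and Section~\ref{axioms} lists the axioms. Only one axiom has a shape that depends on $d$.

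In Section~\ref{completeness}, we prove completeness for all $d$ and $N$, over every ring in which the calculus is defined (Theorem~\ref{thm:complete}). The case $N=1$ is Hadzihasanovic's qudit language. We use the normal form of~\cite{Had17,dFHN19}, and we take from~\cite{dVV24} the use of a one-particle generator and of rules that hold only in a one-particle context. In Section~\ref{core}, we deduce that the core is universal and complete for maps of definite parity, for every $d$ over $\CC$, and with no need for $1/2$ once $d\geq3$ (Theorem~\ref{thm:core}). Finally, in Section~\ref{half}, we show that $1/2$ is necessary when $d=2$. If $2\notin 4R$, then even the maps that the fermionic language does represent have no axiomatisation of bounded arity in that language (Theorem~\ref{thm:negative}).

\section{The model}\label{model}

Fix an integer $d\geq2$, a non-zero commutative ring $R$, and $q\in R$. Write $[k]=1+q+\dots+q^{k-1}$ and $[k]!=[1]\cdots[k]$, and let $\binom nk_q$ be the Gaussian binomial coefficient. We assume throughout that
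\begin{equation}\label{eq:standing}
[1],\dots,[d-1]\text{ are invertible}, \qquad [d]=0.
\end{equation}
The calculus needs both conditions: the first for its duality to exist, and the second for its bialgebra law. For $d=2$ they say only that $q=-1$, so $R$ is arbitrary. They hold for a primitive $d$-th root of unity in a field. For prime $d$, they also hold in $\ZZ[e^{2\pi i/d}]$, and in $\mathbb F_d$ with $q=1$.

Fix also $N\geq0$, and let $\ZZ_N=\ZZ/N\ZZ$. A \emph{mode of charge} $e\in\{1,-1\}\subseteq\ZZ_N$ is a copy of $R[x]/(x^d)$, in which the $k$-particle state $x^k$ has charge $ek$. A state of $n$ modes is a polynomial in $n$ commuting variables, modulo their $d$-th powers. Charges add when monomials are multiplied. We call a polynomial \emph{neutral} if all its monomials have charge $0$.

\begin{defi}
An $R$-linear map between tensor products of modes is \emph{pure} if it shifts all charges by the same element of $\ZZ_N$. The monoidal category $\LAM_N$ has finite lists of modes as objects, and pure maps between their tensor products as morphisms.
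\end{defi}

For $N=1$ all linear maps are pure, and for $N=2$ the pure maps are those of definite parity. In these two cases there is a single kind of mode. Otherwise there are particles and antiparticles: $N=d$ gives the superselection rule for anyonic charge, and $N=0$ the rule for net particle number.

\section{Components}\label{components}

Wires are labelled by charges, and each component is available with every labelling allowed below. We list the components with their interpretations.

\begin{enumerate}
\item The \emph{swap} and the \emph{crossing}, on any two wires:
\[ \sigma: x^jy^k\mapsto x^ky^j,\qquad c: x^jy^k\mapsto q^{jk}x^ky^j.\]
\item The \emph{dualities}, on two wires of opposite charges:
\[ \Cu:1\mapsto\sum_{k<d}\frac{x^ky^k}{[k]!},\qquad \Ca:x^jy^k\mapsto\delta_{jk}\,[k]!.\]
\item The \emph{merge} of two wires of the same charge into a third, the \emph{empty state}, and the \emph{one-particle state}:
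\[ \mu:x^jy^k\mapsto z^{j+k},\qquad \eta:1\mapsto x^0,\qquad \xi:1\mapsto x.\]
\item The \emph{white vertex} with parameter $r\in R$ and $n\geq2$ legs, whose charges sum to $0$:
\[ 1\mapsto\sum_{k<d}\frac{(r\,x_1\cdots x_n)^k}{[k]!}.\]
\end{enumerate}
Only $\xi$ changes the total charge. Using the dualities, we form the transposes $\Delta=\mu\tp$, $\varepsilon=\eta\tp$ and $\xi\tp$. The last two extract the coefficients of $x^0$ and $x^1$, while
\[\Delta:x^n\mapsto\sum_{k}\binom nk_q\,y^kz^{n-k}.\]
We need four more abbreviations.
\begin{itemize}
\item The map $\kappa=\sigma c$ multiplies $x^jy^k$ by $q^{jk}$.
\item The \emph{self-crossing} $\theta$ is $c$ with its second output plugged into its second input. It multiplies $x^k$ by $q^{k^2}$.
\item The map $h_r$ is a white vertex with one leg turned into an input, and $n\geq1$ outputs. It performs the substitution $x\mapsto r\,y_1\cdots y_n$. When $n=1$, we write $Z_r$.
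\item The \emph{binary black vertex} $X$ is $\Delta\xi$ with one leg turned into an input. It exchanges $x^0$ and $x^1$, and sends higher powers to $0$.
\end{itemize}

\begin{defi}
Let $T_N$ be the monoidal signature consisting of the components (1)--(4). Its \emph{core} $T_N^0$ is obtained by omitting the white vertices with more than two legs.
\end{defi}

For a signature $T$, let $F[T]$ be the free strict monoidal category on $T$, whose morphisms we call diagrams, and let $F[T/E]$ be its quotient by a set $E$ of equations. The interpretation is a monoidal functor $f:F[T]\to\LAM_N$. We say that $T$ is \emph{universal} if $f$ is full, that $E$ is \emph{sound} if $f$ factors through $F[T/E]$, and that $E$ is \emph{complete} if the induced functor is an isomorphism. A \emph{scheme} is an equation between two diagrams of fixed shape, whose parameters may depend polynomially on variables ranging over $R$.

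\begin{rem}\label{rem:source}
For $d=2$, the core $T_2^0$ and the signature of~\cite{dFHN19} define each other. The binary and ternary black vertices of~\cite{dFHN19} are $\Delta\xi$ and $(\Delta\otimes\id)\Delta\xi$. Conversely, $\xi$ is a ternary black vertex with a loop, $\eta=X\xi$, and $\mu$ is a ternary black vertex followed by $X$. For $R=\CC$ and $N=1$, the basis $x^k/\sqrt{[k]!}$ turns our formulas into those of~\cite[Section 5.3]{Had17}.
\end{rem}

\section{Axioms and derived equations}\label{axioms}

The set $E$ consists of the following four groups of equations, taken with all labellings by charges for which they make sense. We write $\id_0$ for the empty diagram. We name wires by variables or numbers, and use subscripts to say where a map is applied.

\begin{axgrp}\label{ax1}\emph{Structural axioms.}
The swap is a symmetry, natural with respect to all components. The dualities satisfy the snake equations, together with $\sigma\,\Cu=\Cu$ and $\Ca\,\sigma=\Ca$.

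By coherence for compact closed categories~\cite{KL80}, only the connections between the ports of the other components matter, and any equation may be transposed.
\end{axgrp}

\begin{axgrp}\label{ax2}\emph{Axioms for the anyonic line.}
\begin{itemize}
\item[(a)] $\mu(\mu\otimes\id)=\mu(\id\otimes\mu)$, \quad $\mu\sigma=\mu$, \quad $\mu(\eta\otimes\id)=\id$.
\item[(b)] $\Delta\mu=(\mu\otimes\mu)(\id\otimes c\otimes\id)(\Delta\otimes\Delta)$.
\item[(c)] $\Delta\eta=\eta\otimes\eta$, \quad $\varepsilon\eta=\id_0$.
\item[(d)] $\kappa\sigma=\sigma\kappa$, \quad $\kappa(\mu\otimes\id)=(\mu\otimes\id)\kappa_{13}\kappa_{23}$, \quad $\kappa(\eta\otimes\id)=\eta\otimes\id$.
\end{itemize}
So the merge is a commutative monoid which slides through crossings and forms a braided bialgebra with its transpose.
\end{axgrp}

A \emph{state} is a diagram with no inputs. The \emph{product} $\Phi\Phi'$ of states with named outputs is their juxtaposition, followed by the merge of outputs that have the same name. An output mentioned in no factor is in the state $\eta$. By Axiom~\ref{ax2}(a), this product is associative and commutative. For a neutral monomial $m$ of degree at least $2$, we write $Z(rm)$ for the white vertex with parameter $r$ and one leg for each occurrence of a variable in $m$, with legs of the same name merged. A related use of polynomials, for qubits, appears in~\cite{AYY26}.

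\begin{axgrp}\label{ax3}\emph{Axioms for white vertices.}
\begin{itemize}
\item[(a)] Permuting the legs of a white vertex gives a white vertex with the same parameter.
\item[(b)] Two white vertices with parameters $r,r'$, joined along one wire, equal one white vertex with parameter $rr'$.
\item[(c)] $Z_1=\id$, \quad $Z_0=\eta\varepsilon$.
\item[(d)] $h_r\mu=\mu^{\otimes n}\tau(h_r\otimes h_r)$ and $h_r\eta=\eta^{\otimes n}$, where $\tau$ interleaves two lists of $n$ wires using swaps.
\item[(e)] $h_1\xi=\xi^{\otimes n}$.
\item[(f)] $\kappa_{xu}(w\otimes\id_u)=\kappa_{yu}(w\otimes\id_u)$, for any two legs $x,y$ of a white vertex $w$.
\end{itemize}
Thus white vertices fuse, are monoid homomorphisms, and copy a single particle. A crossing with one of their legs can be moved to any other.
\end{axgrp}

\begin{axgrp}\label{ax4}\emph{Axioms for black vertices.}
\begin{itemize}
\item[(a)] $\xi\tp\xi=\id_0$ and $o_e\otimes o_{e'}=o_e$, where $o_e$ is the scalar $\varepsilon\xi$ on a wire of charge $e$.
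\item[(b)] $X\mu\kappa=X\mu$, \quad $X\theta=XZ_q$.
\item[(c)] $X_t\bigl(Z(rtu)\,Z(r'tu)\bigr)=X_t\,Z\bigl((r+r')tu\bigr)$.
\item[(d)] $X_t\,Z(t^2uu')=X_t(\eta_t\otimes\eta_u\otimes\eta_{u'})$.
\item[(e)] $X_t\,\Ca_{xy}\,Z(tuxy)=X_t\,Z(tu)$.
\item[(f)] $\Cu=(\id\otimes\Ca\otimes\id)(\Delta\Lambda\otimes H)$, where $\Lambda$ and $H$ are the products of states
\[\Lambda=\prod_{j=1}^{d-1}Z_{1/[j]}\,\xi,\qquad H=\prod_{j=1}^{d-1}(\id\otimes Z_{-q^j})\Delta\xi.\]
\end{itemize}
Equations (b)--(e) describe what simplifies when a wire carries at most one particle. Equation (f) is the only one that mentions $d$. For $d=2$ it amounts to $XX=\id$.
\end{axgrp}

We call $\sigma,\mu,\eta,\Delta,\varepsilon,\kappa,h_r$ and $\Ca$ the \emph{elementary maps}. The formulas of Section~\ref{components} also define them on \emph{untruncated} polynomials, where the relations $x^d=0$ are not imposed. By the definition of $\Delta$ and $\varepsilon$, and commutativity, the calculus proves
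\begin{equation}\label{eq:adjoint}
\Ca_{xy}\,\mu_{y_1,y_2\to y}=\Ca_{x_1y_1}\Ca_{x_2y_2}\,\Delta_{x\to x_1,x_2},\qquad \Ca(\id\otimes\eta)=\varepsilon .
\end{equation}

\begin{prop}\label{prop:sound}
The set $E$ is sound. Axioms~\ref{ax2} and equations~\eqref{eq:adjoint} also hold on untruncated polynomials.
\end{prop}
\begin{proof}
We use the two $q$-binomial theorems~\cite{KC02}. The first says that $(y+z)^n=\sum_k\binom nk_qy^kz^{n-k}$ when $zy=qyz$. On untruncated polynomials, Axiom~\ref{ax2}(b) is therefore the identity $(y+z)^{j+k}=(y+z)^j(y+z)^k$. It passes to modes because~\eqref{eq:standing} gives $\binom dk_q=0$ for $0<k<d$. Equations~\eqref{eq:adjoint} follow from $\binom nk_q[k]!\,[n-k]!=[n]!$.

The remaining axioms, apart from~\ref{ax4}(f), are immediate on monomials. In~\ref{ax4}(b)--(e), only terms of degree at most $1$ on the wire entering $X$ have to be compared.

For~\ref{ax4}(f), the second $q$-binomial theorem gives
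\[ f(H)=\prod_{j=1}^{d-1}(u-q^jy)=\sum_{k<d}(-1)^kq^{k(k+1)/2}\binom{d-1}k_q u^{d-1-k}y^k.\]
Since $[d-j]=-q^{-j}[j]$, every coefficient in this sum is $1$. Moreover,
\[f(\Delta\Lambda)=\sum_{k<d}\frac{x^kz^{d-1-k}}{[k]!\,[d-1-k]!}.\]
Applying $\Ca_{zu}$ to the product of these polynomials leaves $\sum_{k<d}x^ky^k/[k]!$. No truncation takes place in this calculation.
\end{proof}

\begin{prop}\label{prop:subst}
The following hold in $F[T_N/E]$, where $\Phi$ is a product of states $Z(r_im_i)$.
\begin{itemize}
\item[(a)] Applying $h_r$ to the output $x$ of $\Phi$ substitutes $r\,y_1\cdots y_n$ for $x$ in every factor.
\item[(b)] Applying $\varepsilon$ to the output $x$ of $\Phi$ deletes the factors that contain $x$.
\item[(c)] A factor with parameter $0$ can be deleted.
\item[(d)] If $x$ does not occur in $m$, then $\Delta_{x\to y,z}\,Z(rxm)=Z(rym)\,Z(rzm)$.
\end{itemize}
\end{prop}
\begin{proof}
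For (a), push $h_r$ through the merges by Axiom~\ref{ax3}(d), and fuse each copy with the white vertex that it meets. For (b), push $\varepsilon$ through the merges by the transpose of Axiom~\ref{ax2}(c). By the transpose of $h_r\eta=\eta^{\otimes n}$, a white vertex with $\varepsilon$ on one leg leaves $\eta$ on all the others. A factor with parameter $0$ arises by substitution from $Z(0\cdot xu)=\eta\otimes\eta$, which proves (c). Finally, (d) is a transpose of the first equation of Axiom~\ref{ax3}(d), followed by merges.
\end{proof}

Axioms~\ref{ax3} involve white vertices of all arities, but only boundedly many are needed. Let $\ell=N+1$ if $N\geq1$, and $\ell=3$ if $N=0$.

\begin{prop}\label{prop:finite}
The category $F[T_N/E]$ is unchanged if we omit the white vertices with more than $6\ell$ legs, and all axioms that mention them. In particular, it is presented by finitely many schemes, whose number does not depend on $d$ or $R$.
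\end{prop}
\begin{proof}
Let $n>6\ell$. It suffices to define the vertices with $n$ legs from smaller ones by an instance of fusion, and to derive the axioms on vertices with at most $n$ legs from those on vertices with fewer.

Call a set of $\ell$ legs a \emph{block} if its total charge is $\pm1$. For $N\geq1$, any $\ell$ legs of equal charge form a block. For $N=0$, any three legs of mixed charges do, and each charge appears on half of the legs of a vertex. Hence a vertex with more than $6\ell$ legs has a block avoiding any $2\ell$ given legs, and a vertex with more than $3\ell$ legs has a block avoiding any given leg.

Define the vertex with $n$ legs by choosing a block $S$, replacing $S$ with a single leg, and applying to that leg the map $h_1$ with outputs $S$. Two disjoint blocks give equal results, since both can be split off by fusion in smaller arities. Any two blocks are disjoint from a third. So the choice of $S$ is immaterial, and Axiom~\ref{ax3}(a) follows.

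For Axioms~\ref{ax3}(d)--(f), choose $S$ away from the input, or from the legs $x,y$, and apply the axioms to the smaller vertices. In an instance of fusion whose result has $n$ legs, one of the two vertices has more than $3\ell$ legs. Split off from it a block avoiding the joined leg, and fuse what remains with the other vertex. The outcome is the definition of the vertex with $n$ legs.
\end{proof}

\section{Normal form and completeness}\label{completeness}

The proof has three stages.
\begin{enumerate}
\item We associate a diagram $g(v)$ to each neutral untruncated polynomial $v$.
\item We show that applying an elementary map to $g(v)$ has the same effect as applying it to $v$.
\item We use Axiom~\ref{ax4}(f) both to truncate $v$ and to build every state from single particles and elementary maps.
\end{enumerate}
Equations between diagrams in this section hold in $F[T_N/E]$. We reserve two variables $t$ and $s$, of charges $1$ and $-1$.

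\begin{defi}
A state is in \emph{pre-normal form} if it is
\begin{equation}\label{eq:nf}
\xi\tp_t\,\xi\tp_s\ \prod_i Z(r_i\,t\,s\,m_i)
\end{equation}
for a finite list of scalars $r_i$ and neutral monomials $m_i$ in its output variables. The exponents in the $m_i$ are arbitrary.
\end{defi}

Axioms~\ref{ax4}(b)--(e) can be used inside~\eqref{eq:nf}, for the following reason. By Axiom~\ref{ax2}(a), we may merge any chosen legs named $t$ first, and merge the result with all the others last. By the definition of $X$, we have $\xi\tp\mu=\Ca(X\otimes\id)$. So the merge of the chosen legs is followed by $X$, as these axioms require.

\begin{lem}\label{lem:prenormal}
The diagram~\eqref{eq:nf} depends only on the untruncated polynomial $v=\sum_i r_im_i$.
\end{lem}
\begin{proof}
Factors commute, and those with $r_i=0$ can be deleted. Two factors with the same monomial $m$ arise from $Z(rtu)Z(r'tu)$ by the substitution $u\mapsto sm$, by Proposition~\ref{prop:subst}(a). Axiom~\ref{ax4}(c) combines them into one factor with parameter $r+r'$.
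\end{proof}

We write $g(v)$ for this diagram, taking one factor for each non-zero term of $v$. It is in \emph{normal form} if all exponents in $v$ are less than $d$.

\begin{thm}[Universality]\label{thm:universal}
The functor $f:F[T_N]\to\LAM_N$ is full.
\end{thm}
\begin{proof}
The coefficient of $ts$ in the interpretation of the product in~\eqref{eq:nf} is $\sum_ir_im_i$. Hence $f(g(v))$ is the truncation of $v$, and all neutral states are represented. Any pure state becomes neutral when multiplied by suitable new variables, which can then be removed with $\xi\tp$. Arbitrary pure maps are transposes of pure states.
\end{proof}

Let $D$ be a composite of elementary maps, applied to some of the variables of $v$. We say that $D$ is \emph{evaluated at} $v$ if $D\,g(v)=g(Dv)$, where $Dv$ is computed without truncation. By Lemma~\ref{lem:prenormal} and Proposition~\ref{prop:subst}, the maps $\sigma,\mu,\eta,\varepsilon$ and $h_r$ are evaluated at every $v$. This leaves $\kappa$, $\Delta$ and $\Ca$.

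We treat all three by \emph{splitting} variables. This means giving new names to the occurrences of a variable, so as to obtain a polynomial $v'$ from which $v$ is recovered by merges. If $D$, preceded by these merges, can be rewritten by Axioms~\ref{ax2} and~\eqref{eq:adjoint} into a composite that is evaluated at $v'$, then $D$ is evaluated at $v$. Indeed, the same rewriting is valid on untruncated polynomials, by Proposition~\ref{prop:sound}. A variable \emph{occurs once} if it appears in just one term, with exponent $1$.

\begin{lem}[Crossing]\label{lem:crossing}
The map $\kappa_{xy}$ is evaluated at every $v$.
\end{lem}
\begin{proof}
If $x$ or $y$ does not occur, use Axiom~\ref{ax2}(d) to remove $\kappa$. Otherwise, split both into variables that occur once. The same axiom turns $\kappa_{xy}$ into a composite of maps $\kappa_{x_iy_j}$, each of which only changes coefficients of a polynomial. We may thus assume that $x$ and $y$ occur once, so that each is a leg of a white vertex of $g(v)$.

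By Axiom~\ref{ax3}(f) and the symmetry of $\kappa$, move each of the two strands of $\kappa$ to the leg $t$ of its vertex. If the vertices are distinct, $X\mu\kappa=X\mu$ removes $\kappa$. If they coincide, the leg $t$ now passes through both strands in turn, that is, through $\theta$. Then $X\theta=XZ_q$ and fusion multiply the parameter of the vertex by $q$. In both cases we obtain $g(\kappa_{xy}v)$.
\end{proof}

\begin{lem}[Comultiplication]\label{lem:delta}
The map $\Delta_x$ is evaluated at every $v$.
\end{lem}
\begin{proof}
If $x$ occurs at most once, use Axiom~\ref{ax2}(c) or Proposition~\ref{prop:subst}(d). Otherwise, we split $x$ into $x'$ and $x''$. By Axiom~\ref{ax2}(b) and Lemma~\ref{lem:crossing}, it suffices to evaluate $\Delta_{x'}$ and then $\Delta_{x''}$.

Suppose first that $v$ has degree $1$ in $x$, and use induction on the number of terms containing $x$. Put $x'$ in one of these terms, and $x''$ in the others. Then $x'$ occurs once, and $\Delta_{x'}$ leaves the terms containing $x''$ unchanged, so the inductive hypothesis applies to $\Delta_{x''}$.

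In general, use induction on the degree $a\geq2$ of $v$ in $x$. Split so that the degrees in $x'$ and $x''$ are $1$ and $a-1$. The previous case covers $\Delta_{x'}$, which does not raise the degree in $x''$.
\end{proof}

\begin{lem}[Trace]\label{lem:trace}
The map $\Ca_{xy}$ is evaluated at every $v$.
\end{lem}
\begin{proof}
Iterating~\eqref{eq:adjoint}, we have, for $b\geq1$,
\begin{equation}\label{eq:iterated}
\Ca_{xy}\,\mu_{y_1,\dots,y_b\to y}=\Ca_{x_1y_1}\cdots\Ca_{x_by_b}\,\Delta_{x\to x_1,\dots,x_b}.
\end{equation}
We consider four cases of increasing generality. In the first two, no term contains both $x$ and $y$, so $\Ca_{xy}v$ is obtained by deleting the terms that contain either.

\emph{Case 1: no term contains both variables, and $y$ occurs at most once.} If $y$ does not occur, the cap acts as $\varepsilon_x$. Otherwise, let $Z(r\,tsmy)$ be the factor containing $y$. The cap turns this white vertex into a map $h_r$, applied to the output $x$ of the product of the other factors. By Proposition~\ref{prop:subst}(a), the vertex disappears and $x$ is replaced with $r\,tsm$. Every factor that contained $x$ now has the form $Z(r't^2s^2m')$. Such a factor arises from $Z(t^2uu')$ by the substitutions $u\mapsto s$ and $u'\mapsto r'sm'$, so Axiom~\ref{ax4}(d) deletes it.

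\emph{Case 2: no term contains both variables.} Split $y$ into variables that occur once, and use~\eqref{eq:iterated}. The comultiplications are evaluated by Lemma~\ref{lem:delta}, and leave the terms containing the $y_j$ unchanged. Case 1 then applies to each cap in turn.

\emph{Case 3: $v$ has degree at most $1$ in each of $x$ and $y$.} We use induction on the number of terms divisible by $xy$, starting from Case 2. Rename $x,y$ as $x',y'$ in one such term, and as $x'',y''$ in all other terms. By~\eqref{eq:adjoint} and Axiom~\ref{ax2}(b), the two merges followed by $\Ca_{xy}$ are equal to
\[
\Ca_{x''_2y''_2}\ \Ca_{x'_1y'_1}\ \bigl(\Ca_{x'_2y''_1}\,\Ca_{x''_1y'_2}\,\kappa_{y'_2y''_1}\,\Delta_{x'}\Delta_{x''}\Delta_{y'}\Delta_{y''}\bigr),
\]
where $\Delta_u$ has outputs $u_1,u_2$. At no stage does a term contain both a singly primed and a doubly primed variable. So the bracketed composite is evaluated, by the preceding lemmas and Case 2. Its effect on the polynomial is just to rename $x',y',x'',y''$ as $x'_1,y'_1,x''_2,y''_2$.

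The next cap joins two legs of one factor $Z(r\,tsm\,x'_1y'_1)$. This factor arises from $Z(tux'_1y'_1)$ by $u\mapsto rsm$, so Axiom~\ref{ax4}(e) leaves $Z(r\,tsm)$, as required. The inductive hypothesis applies to the last cap.

\emph{Case 4: $v$ is arbitrary.} Split $y$ into variables of degree at most $1$, and use~\eqref{eq:iterated}. If $v$ has degree at most $1$ in $x$, then after the comultiplications each $x_j$ and $y_j$ has degree at most $1$. Caps do not raise degrees, so Case 3 applies to each of them. By symmetry, a cap is therefore evaluated whenever one of its two variables has degree at most $1$. For arbitrary $v$, this covers all the caps on the right of~\eqref{eq:iterated}.
\end{proof}

\begin{lem}[Creation and truncation]\label{lem:truncation}
Let $v$ be a neutral untruncated polynomial.
\begin{itemize}
\item[(a)] If $y_1,\dots,y_n$ are new variables whose product is neutral, then $g(v)\otimes\xi^{\otimes n}=g(v\,y_1\cdots y_n)$.
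\item[(b)] If $\bar v$ is obtained by deleting the terms of $v$ with an exponent at least $d$, then $g(v)=g(\bar v)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $h_1$ be the substitution $s\mapsto s\,y_1\cdots y_n$. A transpose of Axiom~\ref{ax3}(e) reads $\xi\tp\otimes\xi^{\otimes n}=(\xi\tp\otimes\id^{\otimes n})h_1$. Use it on the wire $s$ of~\eqref{eq:nf}, and apply Proposition~\ref{prop:subst}(a). This proves (a).

For (b), write the identity on an output $x$ as $(\Ca\otimes\id)(\id\otimes\Cu)$, and replace the cup by Axiom~\ref{ax4}(f). The result consists of $2(d-1)$ copies of $\xi$, of total charge $0$, followed by elementary maps. By (a) and the preceding lemmas, its effect on $g(v)$ can be computed on the untruncated polynomial. By the calculation in Proposition~\ref{prop:sound}, this effect is to multiply $v$ by $\sum_{k<d}u^ky^k/[k]!$ and then to apply $\Ca_{xu}$. This sends $x^k$ to $y^k$ for $k<d$, and to $0$ for $k\geq d$. Repeat on every output.
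\end{proof}

\begin{thm}[Completeness]\label{thm:complete}
For all $d\geq2$ and $N\geq0$, and all $R$ and $q$ satisfying~\eqref{eq:standing}, the interpretation induces an isomorphism of monoidal categories $F[T_N/E]\to\LAM_N$.
\end{thm}
\begin{proof}
By soundness, universality and transposition, it remains to show that a state $D$ is determined in $F[T_N/E]$ by $f(D)$. Define the charge of $D$ as the sum of the charges of its generators $\xi$. Every monomial of $f(D)$ has this charge.

Suppose that the charge is $0$. Write each crossing of $D$ as $\sigma\kappa$, and each white vertex as $(\id\otimes h_r)\Cu$. Treating elementary maps as indivisible, replace every cup by Axiom~\ref{ax4}(f). By the interchange law, $D$ is now a tensor product of copies of $\xi$, of total charge $0$, followed by elementary maps. The empty diagram is $\xi\tp Z_1\xi=g(1)$. Starting from it, Lemma~\ref{lem:truncation}(a) accounts for the copies of $\xi$, and then every elementary map is evaluated. So $D=g(v)$ for some $v$. By Lemma~\ref{lem:truncation}(b) and soundness, $D=g(f(D))$.

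In general, choose new variables $y_1,\dots,y_n$ whose total charge is opposite to that of $D$. Since $\xi\tp\xi=\id_0$,
\[ D=\xi\tp_{y_1}\cdots\xi\tp_{y_n}\,(D\otimes\xi^{\otimes n})=\xi\tp_{y_1}\cdots\xi\tp_{y_n}\ g\bigl(f(D)\,y_1\cdots y_n\bigr).\]
If $f(D)\neq0$, then $f(D)$ determines the charge, and we are done. If $f(D)=0$, the right-hand side consists of $\eta$ on every output and at least two scalars $o_e$. Axiom~\ref{ax4}(a) gives $o_e=o_e\otimes o_1=o_1\otimes o_e=o_1$, so these scalars reduce to a single $o_1$.
\end{proof}

\section{Completeness of the core}\label{core}

In~\cite{dFHN19}, white vertices with more than two legs are abbreviations, built from the projector
\[P:\quad 1\mapsto1,\qquad xy\mapsto xy,\qquad\text{all other monomials}\mapsto0\]
on two modes of equal charge. The construction of $P$ is where $1/2$ enters. A third level provides another construction, by two-particle interference.

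\begin{lem}\label{lem:projector}
If $d\geq3$, or if $2$ is invertible in $R$, then $P$ is the interpretation of a core diagram.
\end{lem}
\begin{proof}
For $d=2$, we follow~\cite{dFHN19}. Closing the third wire of $\kappa_{13}\kappa_{23}$ into a loop gives the map that multiplies $x^jy^k$ by $1+(-1)^{j+k}$. This is $2P$, and we juxtapose the scalar $\xi\tp Z_{1/2}\,\xi$.

Let $d\geq3$. The map $\pi=XX$ is the projector onto the span of $1$ and $x$. The map $Q=\mu(\pi\otimes Z_{-1}\pi)\Delta$ acts by
\[1\mapsto1,\qquad x\mapsto x-x=0,\qquad x^2\mapsto-[2]\,x^2.\]
Hence $(\pi\otimes\pi)\Delta Q\mu(\pi\otimes\pi)$ fixes $1$, multiplies $xy$ by $-[2]^2$, and sends the other monomials to $0$. Since $[2]$ is invertible by~\eqref{eq:standing}, a binary white vertex corrects the coefficient.
\end{proof}

\begin{thm}\label{thm:core}
Let $N\in\{0,2\}$, and suppose that $d\geq3$ or that $2$ is invertible in $R$. Then the core $T_N^0$ is universal for $\LAM_N$, and has a complete axiomatisation by finitely many schemes.
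\end{thm}
\begin{proof}
Transposing $P$ gives the state $1+x_1x_2x_3x_4$, with charges $e,e,-e,-e$. For $N\in\{0,2\}$, any list of charges with sum $0$ can be arranged in opposite pairs. So, by joining copies of this state along single wires and applying $Z_r$, we obtain $1+r\,x_1\cdots x_n$ for every neutral list with $n>2$. Use these states in place of the white vertices with more than two legs in~\eqref{eq:nf}. The interpretation does not change, because the omitted terms are divisible by $t^2$. The proof of Theorem~\ref{thm:universal} now shows that the core is universal.

Let $T'$ and $E'$ be the signature and axioms retained in Proposition~\ref{prop:finite}. Finitely many white vertices in $T'$ have parameter $1$ and more than two legs. Replace each with the core diagram just constructed for its interpretation, and replace the corresponding vertex of parameter $r$ with that diagram followed by $Z_r$ on one leg. This defines a monoidal functor $\rho:F[T']\to F[T_N^0]$, which fixes core diagrams and preserves the interpretation. The set $\rho(E')$ is sound and consists of finitely many schemes. Two core diagrams with the same interpretation are related by a derivation from $E'$, by Theorem~\ref{thm:complete}, and $\rho$ turns this into a derivation from $\rho(E')$.
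\end{proof}

\begin{rem}
The restriction on $N$ is necessary. Core diagrams have definite parity when $N=1$, and change the net particle number by a definite integer when $N\geq3$. So in these cases they cannot represent $1+x_1\cdots x_N$ on modes of equal charge.
\end{rem}

\section{The fermionic calculus without one half}\label{half}

From now on, $d=N=2$. The \emph{arity} of an equation is the total number of inputs and outputs of either side. We will construct a number attached to diagrams which, for suitable diagrams, no equation of small arity can change. We rely on the reading of core diagrams in terms of perfect matchings~\cite{Val02,CMPV23}.

A \emph{graph} $\Gamma$ has a finite ordered set $V=I\sqcup O$ of \emph{internal vertices} and \emph{terminals}, and a symmetric matrix $A=(a_{ij})$ of weights in $R$, with zero diagonal. In commuting variables with $x_i^2=0$, let
\[M=\prod_{i<j}(1+a_{ij}x_ix_j),\qquad \val\Gamma=\textstyle\int M,\]
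where $\int$ extracts the coefficient of $\prod_{i\in I}x_i$. The \emph{value} $\val\Gamma$ is a state on the terminals. Disjoint union of graphs gives the tensor product of values. To \emph{plug} two terminals together, add $1$ to the weight between them and declare both internal. This applies $\Ca$ to the value.

Every core generator, with its inputs transposed to outputs, is the value of a graph. The dualities and $Z_r$ are single edges between terminals, $\sigma$ is two such edges, and $\mu$ is a path on three terminals. The state $\eta$ is an isolated terminal, and $\xi$ is a terminal joined to an internal vertex. The crossing has the same interpretation as $(Z_{-1}\otimes\id)S_{-1}S'_1S_{-1}$, where
\[S_r=(\mu\otimes\id)(\id\otimes Z_r\otimes\id)(\id\otimes\Delta),\qquad S'_r=\sigma S_r\sigma.\]
This is checked from the fact that $S_r$ fixes $1,x,xy$ and sends $y$ to $y+rx$.

Fix one graph for each generator. Given a diagram $D$, take a copy of it for each occurrence of that generator, and an edge of weight $1$ between two terminals for each wire. Plugging these as in $D$ gives a graph $\Gamma(D)$, whose value is $f(D)$ with its inputs transposed.

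We call $\Gamma_0$ a \emph{part} of $\Gamma$ if $\Gamma$ is obtained from a disjoint union $\Gamma_0\sqcup\Gamma_1$ by plugging some terminals of $\Gamma_0$ to terminals of $\Gamma_1$. If $D=D_2(\id\otimes G\otimes\id)D_1$, with any number of identity wires, then $\Gamma(G)$ is a part of $\Gamma(D)$, and $\Gamma_1$ does not depend on $G$. So one step of a derivation, using a sound equation of arity $k$, replaces a part with $k$ terminals by another of the same value.

Let $\partial_i$ extract the coefficient of $x_i$. Put $L_i=\sum_ja_{ij}x_j$, and let $M_i$ be $M$ with $x_i=0$. From $M=(1+x_iL_i)M_i$ we get
\begin{equation}\label{eq:derivative}
\partial_iM=L_iM-x_iL_i^2M_i,\qquad\text{where }L_i^2\text{ is a multiple of }2.
\end{equation}

Over a field $\Bbbk$ of characteristic $2$, define
\[K(\Gamma)=\{w\in\Bbbk^V:(Aw)|_I=0\},\qquad b(w)=\bigl(w|_O,\,(Aw)|_O\bigr),\]
and let the \emph{nullity} $\nu(\Gamma)$ be the dimension of the kernel of $b$ on $K(\Gamma)$. This kernel consists of the vectors $w$ supported on $I$ with $Aw=0$. For a state $\varphi$ on $n$ modes, let
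\[\Ann\varphi=\Bigl\{(\alpha,\beta)\in\Bbbk^n\times\Bbbk^n:\ \sum_i(\alpha_i\partial_i+\beta_ix_i)\varphi=0\Bigr\}.\]
The first two parts of the next lemma are classical facts about Pfaffians and pure spinors~\cite{Che54}.

\begin{lem}\label{lem:field}
Let $\Gamma$ be a graph with $n$ terminals over a field of characteristic $2$.
\begin{itemize}
\item[(a)] $\dim K(\Gamma)=n+\nu(\Gamma)$.
\item[(b)] $\val\Gamma\neq0$ if and only if $\nu(\Gamma)=0$. In that case, $b$ is an isomorphism from $K(\Gamma)$ to $\Ann(\val\Gamma)$.
\item[(c)] Replacing a part of non-zero value with another of the same value does not change $\nu(\Gamma)$.
\end{itemize}
\end{lem}
\begin{proof}
The columns of $A$ indexed by $I$ have rank $|I|-\nu(\Gamma)$. By symmetry, so do the rows, which gives (a).

In characteristic $2$, the coefficients of $\val\Gamma$ are the Pfaffians of the principal submatrices of $A$ whose index sets contain $I$. So $\val\Gamma\neq0$ exactly when one of these submatrices is invertible. This forces the columns indexed by $I$ to be independent. Conversely, if they are independent, extend them to a basis of the column space, indexed by $J$. The rows indexed by $J$ span the row space, so the principal submatrix on $J$ is invertible.

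For $w\in K(\Gamma)$, multiply~\eqref{eq:derivative} by $w_i$, sum over $i$, and apply $\int$. Since $\int\partial_iM=0$ for $i\in I$, we obtain $b(w)\in\Ann(\val\Gamma)$. The operators given by $(\alpha,\beta)$ and $(\alpha',\beta')$ have anticommutator $\alpha\cdot\beta'+\alpha'\cdot\beta$. The annihilator of a non-zero state is therefore isotropic for this non-degenerate form, and has dimension at most $n$. Together with (a), this proves (b).

For (c), let $\Gamma_0$ be the part. The conditions defining the kernel of $b$ for $\Gamma$ require the restriction $w_0$ of $w$ to lie in $K(\Gamma_0)$. Apart from this, they involve $w_0$ only through $b(w_0)$, computed in $\Gamma_0$. By (b), this pair determines $w_0$ and ranges over $\Ann(\val\Gamma_0)$, which depends only on the value.
\end{proof}

So the nullity can only change when the part being replaced has value zero. The next lemma limits when a small such part can exist. Over a local ring, $K$ and $\nu$ refer to the reduction modulo the maximal ideal, and a bar denotes this reduction.

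\begin{lem}\label{lem:rigid}
Let $R$ be a local ring with maximal ideal $\mm$, such that $0\neq2\in\mm$ and $2\mm=0$. Let $\Gamma$ have $n$ terminals, nullity $1$, and value $2\varphi$. If $\Gamma$ has a part $\Gamma_0$ with at most $k$ terminals whose value vanishes modulo $\mm$, then
\[\dim\Ann\bar\varphi\ \geq\ n-k-1.\]
\end{lem}
\begin{proof}
Let $\omega$ span the kernel of $b$ for $\Gamma$. The corresponding kernel for $\Gamma_0$ is non-zero by Lemma~\ref{lem:field}(b), and embeds in that for $\Gamma$ through extension by zero. So $\nu(\Gamma_0)=1$, and $\omega$ is supported in $\Gamma_0$. Let $K'$ be the kernel of the restriction map $K(\Gamma)\to K(\Gamma_0)$. By Lemma~\ref{lem:field}(a), $\dim K'\geq n-k$. Since $\omega\notin K'$, the map $b$ is injective on $K'$. It suffices to show that the operators in $b(K')$ all send $\bar\varphi$ into one line.

Choose an internal vertex $p$ with $\omega_p\neq0$, and let $\psi=\int x_pM$. This is the value of the graph $\Gamma-p$. We claim that $\bar\psi\neq0$. Suppose that $w$ is supported on $I\setminus\{p\}$ and that $\bar Aw$ vanishes outside $p$. Then
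\[0=w\cdot\bar A\omega=\omega\cdot\bar Aw=\omega_p\,(\bar Aw)_p,\]
so $\bar Aw=0$. Thus $w$ is a multiple of $\omega$ that vanishes at $p$, and $w=0$. The claim follows from Lemma~\ref{lem:field}(b).

Modulo $\mm$, the image of $w\mapsto(Aw)|_I$ is the hyperplane orthogonal to $\omega$, which does not contain the basis vector $e_p$. By Nakayama's lemma, the map
\[R^V\oplus R\to R^I,\qquad (w,\lambda)\mapsto(Aw)|_I-\lambda e_p\]
is surjective. It therefore also maps $\mm^V\oplus\mm$ onto $\mm^I$. It follows that each element of $K'$ has a lift $w\in R^V$ with $(Aw)|_I=\lambda e_p$ for some $\lambda\in R$. The entries of $w$ on $\Gamma_0$ lie in $\mm$.

Multiply~\eqref{eq:derivative} by $w_i$, sum over $i$, and apply $\int$. Every error term $w_i\int x_iL_i^2M_i$ vanishes, as follows. If $i$ is a vertex of $\Gamma_0$, then $w_i\in\mm$ and $L_i^2$ is a multiple of $2$. If it is not, the internal variables of $\Gamma_0$ occur only in the factors of $M_i$ that come from $\Gamma_0$. Extracting their coefficient produces the factor $\val\Gamma_0$, whose coefficients lie in $\mm$. In both cases, the error term has coefficients in $2\mm=0$. We are left with
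\[2\sum_{i\in O}\bigl(w_i\partial_i-(Aw)_ix_i\bigr)\varphi=\lambda\psi .\]
Some coefficient of $\psi$ is invertible, so $\lambda=2\lambda'$ for some $\lambda'\in R$. In $R$, the equation $2r=0$ implies $r\in\mm$. Hence the operator $b(\bar w)$ sends $\bar\varphi$ to $\bar\lambda'\bar\psi$, which lies on the line spanned by $\bar\psi$.
\end{proof}

Part (a) below is a consequence of the known fact that, in characteristic $2$, non-planar matchgates are no more expressive than planar ones; see for example~\cite{Bra09}. Part (b) concerns only the maps that can be represented, and places no bound on the number or size of the equations used.

\begin{thm}\label{thm:negative}
Consider the core $T_2^0$ with $d=2$, or the signature of~\cite{dFHN19}, with parameters in a commutative ring $R$.
\begin{itemize}
\item[(a)] If $2$ is not invertible, no diagram is interpreted as $P$.
\item[(b)] If $2\notin4R$, then for every $k$ there are two diagrams with the same interpretation whose equality cannot be derived from the set of all sound equations of arity at most $k$.
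\end{itemize}
\end{thm}
\begin{proof}
By Remark~\ref{rem:source}, the two signatures represent the same maps, so the generators of either are values of graphs. The argument applies to both.

For (a), reduce modulo a maximal ideal containing $2$. The transpose $1+x_1x_2x_3x_4$ of $P$ has annihilator $0$. By Lemma~\ref{lem:field}, the annihilator of a non-zero value on four terminals has dimension $4$.

For (b), the ideal $\{r:2r\in4R\}$ is proper and contains $2$. Let $\mm$ be a maximal ideal containing it. If $2u=2a$ with $a\in\mm$, then $u-a\in\mm$, so $u\in\mm$. Hence $2$ is non-zero in the localisation of $R/2\mm$ at $\mm$, and this ring satisfies the hypotheses of Lemma~\ref{lem:rigid}. We compute all graphs over it. Sound equations remain sound there.

The transpose of $\kappa$ is the state $1+x_1x_2+x_3x_4-x_1x_2x_3x_4$. Take its product with $Z(-x_1x_2)Z(-x_3x_4)$, and apply $Z_{-1}$ to one output. This gives a diagram $\Psi$ with interpretation $1+2x_1x_2x_3x_4$. Let $j=k+2$, and set
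\[\Phi=\prod_{i=1}^j\Psi(t,y,x_i,x'_i),\qquad D=\xi\tp_t\,\Phi,\qquad D'=\xi_y\otimes\xi\tp_y\,\xi\tp_t\,\Phi.\]
Both $D$ and $D'$ have $n=2j+1$ outputs, and their interpretation over $R$ is $2\varphi$, where
\[\varphi=y\sum_{i=1}^jx_ix'_i.\]

We first compute the nullities. Modulo $\mm$, the value of $\Phi$ is $1$. By Lemma~\ref{lem:field}(c), we may replace its graph with isolated terminals, and the graphs of $\xi$ and $\xi\tp$ with single edges. Each $\xi\tp$ then produces a path on three internal vertices, which has nullity $1$. So $\nu(\Gamma(D))=1$ and $\nu(\Gamma(D'))=2$.

Next, $\Ann\bar\varphi$ is spanned by multiplication by $y$. Indeed, apply a general operator to $\bar\varphi$. The terms without $y$ force the coefficient of $\partial_y$ to vanish. The quadratic terms $yx'_i$ and $yx_i$ do the same for the other derivatives. The quartic terms $yx_ix_lx'_l$ and $yx'_ix_lx'_l$, with $l\neq i$, do the same for multiplication by $x_i$ and by $x'_i$. Thus $\dim\Ann\bar\varphi=1<n-k-1$.

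By Lemma~\ref{lem:rigid}, in any graph of value $2\varphi$ and nullity $1$, every part with at most $k$ terminals has non-zero value modulo $\mm$. By Lemma~\ref{lem:field}(c), a sound equation of arity at most $k$ turns such a graph into another of value $2\varphi$ and nullity $1$. No derivation starting from $D$ can therefore reach $D'$.
\end{proof}

\begin{cor}
For any $d\geq2$, the core $T_2^0$ has a complete axiomatisation for $\LAM_2$ if and only if $d\geq3$ or $1/2\in R$. If $d=2$ and $2$ is not a zero divisor in $R$, the following are equivalent:
\begin{enumerate}
\item $1/2\in R$;
\item the core is universal;
\item the true equations between core diagrams follow from finitely many sound schemes;
\item they follow from a set of sound equations of bounded arity.
\end{enumerate}
\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:core} and~\ref{thm:negative}. When $2$ is not a zero divisor, $2=4r$ implies $2r=1$.
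\end{proof}

\section{Conclusions and outlook}

The completeness theorem for the fermionic ZW calculus extends to anyonic modes with any number of levels, and, with white vertices of higher arity, to every cyclic superselection rule. Its hypothesis on $1/2$ is specific to two-level modes. Over $\ZZ$, the fermionic language has no axiomatisation of bounded arity, while the addition of the projector as a generator gives one with finitely many schemes.

Some questions are not settled here. We do not claim that our axioms are independent, as those of~\cite{dVV24} are, and we have not treated bosonic modes or mixed states. Finally, the rings with $2\in4R$ are the products of a ring containing $1/2$ and a ring in which $2=0$. Over the latter, the two swaps coincide and the core is a language of planar matchgates. It is not universal, but we have not determined for which of these rings its true equations have an axiomatisation of bounded arity.

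\end{document}
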